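# Design of a high power optical trap insensitive to stationary and transient thermal lensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal lens of an acousto-optic modulator displaces and deforms a high power optical dipole trap. A suitable placement of the crystal is known to remove the stationary displacement. We show that it leaves a transient displacement, and changes of depth and stiffness, all linear in the laser power. We then derive a passive scheme that removes all of these terms with no compensating material. The crystal is imaged onto the trap along one transverse axis and Fourier transformed along the other, with a beam of aspect ratio $\sqrt3$ at both ends. For the fully aberrated thermal lens and any power history, the displacement becomes cubic in the power, and the changes of the depth and of the three trap frequencies become quadratic, with explicit bounds. No other single-crystal layout with aligned axes cancels the linear displacement at all times.

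## 1. Introduction

Laser machining, optical tweezers and atom traps [1] all require an intense focus that stays in place while the power is varied. Residual absorption in the optics opposes this, since the heated material acts as a lens [2]. When the beam itself supplies the heat, this lens is strongly aberrated, and its shape evolves as the heat diffuses [3,4].

For optical dipole traps, Simonelli *et al.* [5] identified the TeO₂ crystal of the acousto-optic modulator (AOM) as the dominant thermal lens. They cancelled the stationary shift of the trap, to within a few tens of microns, by adjusting the crystal position relative to a focus. Their study did not address transients. The problem remains a practical one: a later experiment reported focus drifts of 200 and 450 µm during evaporation [6].

Three other remedies are available. The focus can be corrected actively [7], as recently done with speckle-based feedback [8]. A material with opposite $dn/dT$ can be added [9–11], provided its absorption and thermal response are matched to those of the source. Finally, two lenses of equal sign compensate each other when separated by an optical Fourier transform, as shown by Schuhmann *et al.* for multi-pass amplifiers [12]. This last idea is the closest to ours. With two passes through a parabolic lens, it gives a wavefront curvature of third order and a size change of second order in the lens strength.

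In this paper we obtain the same orders for the trap position and shape with a single pass, for the aberrated and time-dependent lens of a self-heated crystal. First, we show that neither the placement of Ref. [5] nor any number of identical passes of a round beam cancels the linear shift at all times. Second, we find the unique single-crystal layout that does, and bound its residual errors. For the parameters of Ref. [5], the calculated excursion of the trap drops from 52 µm to below 0.3 µm, and the depth error from 5.9% to below 0.08%. All results are analytical and have not been tested experimentally.

Section 2 defines the model. Section 3 derives the linear response of a general layout and applies it to round beams. Section 4 presents the compensation scheme, its error bounds and a possible implementation.

## 2. Theoretical background

We consider a scalar paraxial Gaussian beam of wavelength $\lambda=2\pi/k$, with radii $w_x,w_y$ on the crystal. The subsequent optics are ideal spherical or cylindrical lenses aligned with $x$ and $y$. Without heating, the beam has both waists $W_x,W_y$ in the trap plane $z=0$, with Rayleigh lengths $z_i=kW_i^2/2$. We call this the cold beam. The trap potential is proportional to minus the intensity $I$, and we always compare it with the cold trap at the same instantaneous power.

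For the crystal we adopt the standard aberrant-lens model [2,3]. The crystal has thickness $\ell$, weak absorption coefficient $b$, conductivity $\kappa$ and diffusivity $D$. It is thin compared with the Rayleigh lengths, wide compared with the beam, and loses no heat through its optical faces. The incident power $P(t)$ is switched on at some finite time and is otherwise arbitrary, with $0\le P\le P_0$.

Heat deposited a time $t'$ earlier has spread into a Gaussian of squared radii $w_i^2+8Dt'$. We set

$$
\xi=\frac{x}{w_x},\quad \eta=\frac{y}{w_y},\quad \tau=\frac{8Dt'}{w_x^2},\quad r=\frac{w_x^2}{w_y^2},\quad p(\tau)=\frac{P(t-t')}{P_0}.
$$

Summing over $t'$ and multiplying the temperature rise by $k\ell\,dn/dT$ gives the phase imprinted on the beam:

$$
\phi=\frac{\theta\sqrt r}{2}\int_0^\infty\! d\tau\,p(\tau)\,
\frac{\exp\left(-\frac{2\xi^2}{1+\tau}-\frac{2\eta^2}{1+r\tau}\right)}{\sqrt{(1+\tau)(1+r\tau)}},
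\qquad
\theta=\frac{b\ell P_0}{\lambda\kappa}\frac{dn}{dT}. \tag{1}
$$

The stationary regime is the limit $p\to1$, in which only an irrelevant uniform phase diverges. Equation (1) also covers anisotropic conduction with principal axes $x,y$. In that case $\tau=8D_xt'/w_x^2$, $r=D_yw_x^2/(D_xw_y^2)$ and $\kappa=\sqrt{\kappa_x\kappa_y}$.

In terms of the coefficient $m_0$ of Refs. [5,13], $\theta=2\pi m_0P_0/(1.3\lambda)$. Our numerical examples use the values of Ref. [5]: $|m_0|=1.13\times10^{-10}$ m/W, $\lambda=1070$ nm, $P_0=220$ W and $\sqrt{W_xW_y}=45$ µm. These give $|\theta|=0.112$ and $z_R\equiv\sqrt{z_xz_y}=5.95$ mm.

## 3. Characterization of the thermal response of a trap

### 3.1 Methods

In any plane behind the crystal, let $X,Y$ be the transverse coordinates in units of the cold beam radii there. Along each axis, the Hermite–Gauss mode of order $n$ acquires a factor $e^{-in\psi_i}$ relative to the fundamental mode, where $\psi_i$ is the Gouy phase accumulated from the crystal [14]. We define $\zeta_i=e^{-2i\psi_i}$. Apart from the cold wavefront curvatures, $\zeta_i=1$ denotes imaging and $\zeta_i=-1$ a Fourier transform.

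The generating function of the Hermite polynomials gives

$$
e^{iq\xi}=e^{-q^2/8}\sum_n\frac{1}{n!}\Big(\frac{iq}{\sqrt8}\Big)^nH_n(\sqrt2\,\xi).
$$

Inserting $e^{-in\psi}$ and summing again, we find that a factor $e^{iq\xi}$ multiplying the cold beam propagates into

$$
e^{iq\xi}\;\longrightarrow\;\exp\left[iqe^{-i\psi}X-q^2(1-\zeta)/8\right]. \tag{2}
$$

Each Gaussian in Eq. (1) is a superposition of such factors, since $a^{-1/2}e^{-2\xi^2/a}=(8\pi)^{-1/2}\int dq\,e^{-aq^2/8+iq\xi}$. To first order in $\theta$, the field is therefore the cold field times $1+i\Phi$, where

$$
\Phi=\frac{\theta\sqrt r}{2}\int_0^\infty\!\frac{p\,d\tau}{\sqrt{d_xd_y}}
\exp\left(-\frac{2\zeta_xX^2}{d_x}-\frac{2\zeta_yY^2}{d_y}\right), \tag{3}
$$

with $d_x=2+\tau-\zeta_x$ and $d_y=2+r\tau-\zeta_y$. The intensity changes by $\delta\ln I=-2\,\mathrm{Im}\,\Phi$.

The field is even in $x$ and $y$. The paraxial equation $\partial_zE=(i/2k)\nabla_\perp^2E$ then gives $\partial_z\ln I=-\mathrm{Re}\,\nabla_\perp^2\Phi/k$ at the origin. The cold beam has $\partial_z^2\ln I=-(z_x^{-2}+z_y^{-2})$ there, so the intensity maximum moves by

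$$
\Delta z=\frac{\theta\sqrt r}{z_x^{-2}+z_y^{-2}}\int_0^\infty\! d\tau\,p\,\mathrm{Re}\,F,
\qquad
F=\frac{1}{\sqrt{d_xd_y}}\left(\frac{\zeta_x}{z_xd_x}+\frac{\zeta_y}{z_yd_y}\right). \tag{4}
$$

Since $p$ can be a short pulse at any delay, the linear shift vanishes for every power history if and only if $\mathrm{Re}\,F(\tau)=0$ for all $\tau>0$.

### 3.2 Results

For a round beam, an isotropic crystal and spherical lenses, Eq. (4) becomes

$$
\Delta z=\theta z_R\,\mathrm{Re}\int_0^\infty\!\frac{\zeta\,p\,d\tau}{(2+\tau-\zeta)^2}
\;\xrightarrow{\,p\to1\,}\;
\theta z_R\,\frac{2\cos2\psi-1}{5-4\cos2\psi}. \tag{5}
$$

Moving the crystal through a focus scans $\psi$ over a range $\pi$. The stationary shift then shows a peak, two zero crossings and weaker wings of opposite sign, which is the pattern observed in Ref. [5]. The zeros lie at $\psi=\pm\pi/6$ modulo $\pi$.

These zeros do not hold during a transient. At a scaled time $\tau_0$ after the power is switched on, Eq. (5) gives

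$$
\Delta z=-\frac{\theta z_R\,\tau_0}{2(\tau_0^2+3\tau_0+3)}, \tag{6}
$$

whose magnitude reaches $0.077|\theta|z_R$ at $\tau_0=\sqrt3$.

The trap is also deformed in the stationary regime. Near the axis, Eq. (3) gives

$$
\delta\ln I=\theta\left[\arg(2-\zeta)+2(X^2+Y^2)\,\mathrm{Im}\frac{\zeta}{2-\zeta}\right]. \tag{7}
$$

We insert $\psi=\pm\pi/6+\arctan(z/z_R)$ and expand about the origin. The relative changes are $\pm\theta\pi/6$ for the depth, $\pm\theta(\pi/6+1/\sqrt3)$ for the radial stiffness and $\pm\theta(\pi/6+2/\sqrt3)$ for the axial stiffness. Since $|\arg(2-\zeta)|\le\pi/6$, cancelling the stationary shift maximizes the depth error. This is in fact the geometry that Sheldon *et al.* found to maximize the thermal lens signal [3].

Consider next a round beam crossing several absorbers, with strengths $\theta_j$ of equal sign and time constants $t_j=w_j^2/(8D_j)$. Their linear shifts add, so cancellation at all times requires

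$$
\sum_j\theta_jt_j\,\mathrm{Re}\frac{\zeta_j}{(t'+a_j)^2}=0
\quad\text{for all } t'>0,
\qquad a_j=t_j(2-\zeta_j). \tag{8}
$$

Conjugating any $\zeta_j$ leaves the sum unchanged, so we may take $\mathrm{Im}\,\zeta_j\ge0$. By the uniqueness of partial fractions, Eq. (8) holds if and only if $\sum\theta_jt_j\zeta_j=0$ within each group of elements sharing one value $a$ of $a_j$. The imaginary part of this sum is $-\mathrm{Im}\,a\sum\theta_j$, so $a$ must be real. Each group thus consists of image-plane elements with $t_j=a$ and Fourier-plane elements with $t_j=a/3$, the latter having three times the total strength of the former.

Passes with equal time constants therefore never satisfy Eq. (8). In particular, the architecture of Ref. [12], which was designed for a pump-induced parabolic lens, retains a linear shift under self-heating.

The smallest round-beam solution has two elements. The AOM sits in a Fourier plane of the trap, and a blank of the same material, with one third of the absorptance and a $\sqrt3$ times larger spot, sits in an image plane. We now show that the two transverse axes of a single crystal can play these two roles.

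## 4. Compensation of stationary and transient thermal lensing

For a single crystal, the linear shift vanishes for every power history if and only if, up to an exchange of $x$ and $y$,

$$
\boxed{\;\zeta_x=1,\qquad \zeta_y=-1,\qquad r=3,\qquad W_x=\sqrt3\,W_y\;} \tag{9}
$$

For isotropic conduction, $r=3$ means $w_x=\sqrt3\,w_y$, and no material constant enters. Otherwise only the ratio $D_x/D_y$ is needed.

These conditions are sufficient because they give $d_y=3d_x$ and $z_x=3z_y$, so that $F\equiv0$.

To prove necessity, we write

$$
\sqrt r\,F=\frac{1}{\sqrt{(\tau+a_x)(\tau+a_y)}}\left(\frac{c_x}{\tau+a_x}+\frac{c_y}{\tau+a_y}\right),
$$

with $a_x=2-\zeta_x$, $a_y=(2-\zeta_y)/r$, $c_x=\zeta_x/z_x$ and $c_y=\zeta_y/(rz_y)$. If $\mathrm{Re}\,F\equiv0$, the rational function $F^2$ is real for $\tau>0$, so its poles are symmetric under conjugation.

Suppose that $a_x\ne a_y$. Then $-a_x$ and $-a_y$ are triple poles of $F^2$, and they are either both real or mutually conjugate. In both cases the square root is real, and the real part of the bracket must vanish. With real poles this is impossible, because $c_x$ and $c_y$ are then real and nonzero. With conjugate poles it requires $c_y=-\bar c_x$, hence $\mathrm{Im}\,\zeta_y=\mathrm{Im}\,\zeta_x$. But then $\mathrm{Im}\,a_x$ and $\mathrm{Im}\,a_y$ have the same sign, a contradiction.

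Thus $a_x=a_y=a$, and $F\propto(c_x+c_y)/(\tau+a)^2$. Its real part vanishes only if $c_x+c_y=0$. For non-real $a$ this follows from partial fractions, and for real $a$ from the fact that the $c_i$ are real. Hence $\zeta_y=-\zeta_x$ and $z_x=rz_y$. The equality $a_x=a_y$ now reads $2+\zeta_x=r(2-\zeta_x)$. Its only solutions of unit modulus are $(\zeta_x,r)=(1,3)$ and $(-1,1/3)$, which is Eq. (9).

We now bound the errors that remain, without expanding in $\theta$. Let $X=x/W_x$, $Y=y/W_y$ and $u=z/z_x$, and let $\langle\cdot\rangle$ denote an average over $\eta$ with weight $e^{-\eta^2}/\sqrt\pi$. Under Eq. (9), the field normalized to its cold peak value obeys

$$
E\big|_{u=0}=e^{-X^2}\left\langle e^{i\phi(X,\eta)}\cos2\eta Y\right\rangle,
\qquad
\partial_uE=\tfrac i4LE,\quad L=\partial_X^2+3\partial_Y^2. \tag{10}
$$

Reversing $\theta$ conjugates the field at $u=0$. The intensity $J=|E|^2$ therefore satisfies $J(X,Y,u;-\theta)=J(X,Y,-u;\theta)$. The displacement is odd in $\theta$, while the depth and stiffnesses are even.

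More precisely, for every $\theta$, every power history and every time, $J$ and its derivatives at the origin satisfy

$$
1-\theta^2/16\le J\le1, \tag{11a}
$$

$$
|J_u|\le3|\theta|^3/16, \tag{11b}
$$

$$
|1+J_{XX}/4|\le\theta^2/4,\qquad |1+J_{YY}/4|\le\theta^2/4, \tag{11c}
$$

$$
|1+J_{uu}/10|\le1.8\,\theta^2. \tag{11d}
$$

To derive these bounds we may take $\theta>0$. We set $s=1+\tau$, $v=3s-2$ and $K_s(\eta)=\sqrt{3/(sv)}\,e^{-2\eta^2/v}$. On the line $\xi=0$ the phase is $\phi=(\theta/2)\int_1^\infty pK_s\,ds$. We need three of its derivatives there:

$$
\begin{aligned}
A&\equiv\phi_{\xi\xi}=-2\theta\!\int\! pK_s\frac{ds}{s}, &\quad -2.54\,\theta&\le A\le0,\\
B&\equiv\phi_{\xi\xi\xi\xi}=24\theta\!\int\! pK_s\frac{ds}{s^2}, & 0&\le B\le20.8\,\theta,\\
G&\equiv-\eta\phi_\eta=2\theta\eta^2\!\int\! pK_s\frac{ds}{v}, & 0&\le G\le\theta(1-e^{-2\eta^2}).
\end{aligned} \tag{12}
$$

The three estimates follow from $0\le p\le1$ together with, respectively, $\int_1^\infty s^{-3/2}v^{-1/2}ds=\sqrt3-1$, $v\ge s$ and $s\ge v/3$. The last one also gives $|\phi_\eta|\le\theta\max\big[(1-e^{-2\eta^2})/|\eta|\big]<0.91\,\theta$.

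Gaussian integration yields

$$
\langle K_s\rangle=\frac1s,\qquad
\langle\eta^2K_s\rangle=\frac{v}{6s^2},\qquad
\langle K_sK_{s'}\rangle=\frac{1}{ss'}\Big(1-\frac{4}{9ss'}\Big)^{-1/2}. \tag{13}
$$

The first two identities show that $\langle A+6G\rangle=0$ for every $p$. The binomial expansion of the third gives the variance of $\phi$,

$$
\sigma^2=\frac{\theta^2}{4}\sum_{m\ge1}\binom{2m}{m}\frac{\mu_m^2}{9^m},
\qquad
\mu_m=\int_1^\infty\!\frac{p\,ds}{s^{m+1}}\le\frac1m. \tag{14}
$$

For $\mu_m=1/m$, the first four terms of the sum add up to less than $0.2445$, and the fourth is below $0.0007$. Successive terms have ratios below $4/9$, so the sum is below $1/4$. Hence $\sigma\le\theta/4$.

Let $\eta'$ be an independent copy of $\eta$, let primes denote evaluation at $\eta'$, and let $\chi=\phi-\phi'$. Averages now run over both variables, and $\langle\chi^2\rangle=2\sigma^2$. Equation (10) gives $J=\langle\cos\chi\rangle\ge1-\sigma^2$, which proves Eq. (11a).

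At the origin, $LE=\langle Me^{i\phi}\rangle$ with $M=-2+iA-12\eta^2$. Integration by parts gives $\langle\eta^2f\rangle=\langle f+\eta f_\eta\rangle/2$, and $\langle\sin\chi\rangle=0$ by symmetry. Therefore

$$
J_u=-\tfrac12\left\langle A\cos\chi-12\eta^2\sin\chi\right\rangle
=-\tfrac12\left\langle(A+6G)\cos\chi\right\rangle
=\tfrac12\left\langle(A+6G)(1-\cos\chi)\right\rangle. \tag{15}
$$

Since $|A+6G|\le6\theta$, we obtain $|J_u|\le3\theta\sigma^2$, which proves Eq. (11b).

In the same way,

$$
J_{XX}=-4J-2\langle A\sin\chi\rangle,\qquad J_{YY}=-4J-4\langle G\sin\chi\rangle.
$$

A function $f(\eta)$ confined to an interval of length $R$ has variance at most $R^2/4$. The Cauchy–Schwarz inequality then gives

$$
2|\langle f\sin\chi\rangle|=|\langle(f-f')\sin\chi\rangle|\le R\sigma\le R\theta/4. \tag{16}
$$

The two relative errors are thus at most $(1+2.54)\theta^2/16$ and $3\theta^2/16$, which proves Eq. (11c).

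For the axial stiffness, Eq. (10) gives $8J_{uu}=|LE|^2-\mathrm{Re}(\bar E\,L^2E)$, with $L^2E=\langle[M^2+2(2-iA)^2+iB]e^{i\phi}\rangle$. Symmetrizing in $\eta,\eta'$ and writing $h=\eta^2-\eta'^2$, we find

$$
\begin{aligned}
-8J_{uu}={}&\left\langle\left[72h^2+8-\tfrac12(A+A')^2-A^2-A'^2\right]\cos\chi\right\rangle\\
&+\left\langle\left[12h(A+A')+4(A-A')-\tfrac12(B-B')\right]\sin\chi\right\rangle.
\end{aligned} \tag{17}
$$

The variables $\eta\pm\eta'$ are independent standard normals. Hence $\langle h^2\rangle=1$, and $|\chi|\le0.91\,\theta|\eta-\eta'|$ gives $\langle h^2\chi^2\rangle\le3(0.91\,\theta)^2$.

The cold value of Eq. (17) is 80. In units of $\theta^2$, the term $72h^2$ changes it by at most 89.5, the constant 8 by 0.5, and the terms quadratic in $A,A'$ by 25.9. In the second line, the Cauchy–Schwarz inequality bounds the first term by 21.6, and Eq. (16) bounds the other two by 2.6 each. The total is below $144=80\times1.8$, which proves Eq. (11d).

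The transverse gradient and the mixed second derivatives of $J$ vanish at the origin by parity. Each spatial derivative of $\phi$ is bounded by a constant times $|\theta|$, uniformly in $p$. The implicit function theorem then places the trap minimum on the axis, at

$$
|\Delta z|\le\frac{3}{160}|\theta|^3z_x\left[1+O(\theta^2)\right]\simeq0.033\,|\theta|^3z_R, \tag{18}
$$

uniformly over power histories. Table I compares these bounds with the results of Section 3.

| Quantity | Round beam at its stationary zero (first order) | Layout of Eq. (9) (upper bound) |
|---|---|---|
| Peak displacement | $0.077\,\theta z_R$ (52 µm) | $0.033\,\theta^3z_R$ (0.3 µm) |
| Depth error | $0.52\,\theta$ (5.9%) | $\theta^2/16$ (0.08%) |
| Radial stiffness error | $1.10\,\theta$ (12%) | $\theta^2/4$ (0.32%) |
| Axial stiffness error | $1.68\,\theta$ (19%) | $1.8\,\theta^2$ (2.3%) |

*Table I. Calculated magnitudes of the thermal errors, for equal power and equal cold trap depth. Values in parentheses refer to $\theta=0.112$ and $z_R=5.95$ mm.*

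Equation (9) can be realized with three cylindrical lenses. They introduce a Gouy phase difference of $\pi/2$ between the axes, as in an astigmatic mode converter [15]. For isotropic conduction and $\lambda=1070$ nm, one possible layout is the following.

1. The AOM sits at a beam waist with $w_y=\sqrt{\lambda f/\pi}=413$ µm and $w_x=715$ µm, where $f=500$ mm.
2. A cylindrical lens of focal length $f$, placed 500 mm behind the AOM, acts on $x$. Two cylindrical lenses of focal length $f/2$, placed at 250 and 750 mm, act on $y$.
3. Starting from the plane at 1000 mm, three spherical lenses of 50, 300 and 250 mm follow, each working from its front focal plane to its back focal plane.

Along $x$, the four Fourier transforms image the crystal with magnification $1/12$. Along $y$, the system is a Fourier transformer of focal length 41.7 mm. The trap waists are $W_x=59.6$ µm and $W_y=34.4$ µm, as required. For anisotropic conduction, one takes $w_x/w_y=\sqrt{3D_x/D_y}$ and $f=\pi w_xw_y/(\sqrt3\lambda)$.

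The tolerances follow from Eq. (4). For $r=3(1+e_1)$ and $z_x/z_y=3(1+e_2)$, to first order in the errors,

$$
\Delta z=\frac{\theta z_x}{10}\left[e_1(\mu_1-\mu_2)-e_2\mu_1\right],
\qquad
|\Delta z|\le\frac{|\theta|z_x}{10}\left(\frac{|e_1|}{2}+|e_2|\right). \tag{19}
$$

Errors of 1% in both aspect ratios thus cost at most 3.5 µm. Errors in the Gouy phases enter the shift only quadratically, because reversing both of them conjugates $F$. This also makes the crystal thickness unimportant: 31 mm of TeO₂ spans at most $\pm0.014$ rad of Gouy phase.

Equation (18) concerns the potential minimum, whereas a thermal cloud also samples the anharmonic terms. Expanding Eq. (3) with $\psi_x=\arctan u$ and $\psi_y=\pi/2+\arctan3u$ gives the leading ones,

$$
\delta\ln I=\theta u\left[8(\mu_1-\mu_2)u^2-4(\mu_1+\mu_2)X^2+4(\mu_1-\mu_2/3)Y^2\right]. \tag{20}
$$

Let $\epsilon\ll1$ be the ratio of the thermal energy of the cloud to the trap depth. The harmonic variances are $\epsilon/10$ for $u$ and $\epsilon/4$ for $X$ and $Y$. A first-order Boltzmann average of Eq. (20) then gives a centroid offset $\theta\epsilon z_x(18\mu_1-28\mu_2)/75$. This is 6 µm in the stationary regime for $\epsilon=0.1$, and it vanishes with $\epsilon$.

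Two effects lie outside the model. First, the heat sink and the radio-frequency drive can add a phase $\gamma_xx^2+\gamma_yy^2$ at the crystal. For isotropic conduction, its first-order contribution to $J_u$ is $-w_x^2(\gamma_x-\gamma_y)$, so its spherical part cancels but its astigmatic part does not. Second, the other optical elements are not compensated. According to the values collected in Ref. [5], a fused silica lens has 3.6% of the strength of the AOM and a Suprasil lens 0.09%, so the relay should use the latter or mirrors. We expect these effects and the tolerances, rather than Eq. (18), to limit a real apparatus.

## 5. Conclusions

We have determined all aligned single-crystal layouts, and all round-beam layouts with absorbers of equal sign, in which the linear thermal shift of a focus vanishes at all times. The single-crystal solution is unique and requires only cylindrical optics. It leaves a displacement of third order in the power, and depth and frequency errors of second order, for arbitrary power ramps and with all aberrations of the thermal lens included. Within the model, it reduces the peak displacement and the depth error of the scheme of Ref. [5] by factors of more than 170 and 70, respectively.

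The trap must have an aspect ratio of $\sqrt3$, and the wavefront itself remains aberrated. Where a round focus is essential, the two-element solution of Section 3 cancels the linear shift at all times. Neither design is specific to atoms, and both apply to other focused Gaussian beams that cross one dominant absorber.
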